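\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Correlated Sampling in Metric Spaces and Random Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{correlated sampling over a metric space}, each of two players holds a distribution on the space and must sample from it, using shared randomness and no communication. They want their samples to be close. The \emph{stretch} of a strategy is the worst ratio between the expected distance of the samples and the Wasserstein distance of the inputs. Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan found the optimal error for the discrete metric and asked what happens for other metrics.

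We determine the optimal stretch of every finite metric space up to a polynomial, with no dependence on the number of points. It is governed by how well the space can be put in a random linear order in which the interval between two points has small expected diameter. If a random order has distortion $D$, then there is a strategy with stretch $O(D)$. Conversely, any strategy with stretch $C$ yields a random order with distortion $O(C^3\log 2C)$.

The converse rests on a new obstruction, which we call a \emph{comb}. It applies even when the Wasserstein distance embeds isometrically in $\ell_1$. In particular, some $n$-point trees require stretch $\Omega(\sqrt{\log n})$, and on the infinite binary tree no function of the Wasserstein distance bounds the error.
\end{abstract}

\section{Introduction}

This paper is about correlated sampling when some disagreements are worse than others. Alice and Bob receive distributions $P$ and $Q$ on a finite metric space $(X,d)$. Each outputs a sample from their own distribution, and they pay the distance between the two samples. Even a player who knew both inputs would pay the Wasserstein distance
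\[
W_1(P,Q):=\min\{\E\, d(a,b): a\sim P,\ b\sim Q\}.
\]
We ask how much more must be paid when each input is known to only one player. Let $\Delta_X$ be the set of distributions on $X$.

\begin{definition}
A \emph{correlated sampling strategy} for $X$ with \emph{stretch} $C$ consists of a probability space $\mathcal R$ and functions $f,g:\Delta_X\times\mathcal R\to X$, measurable in the second argument, such that for all $P,Q\in\Delta_X$:
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
{\bf [Correctness]} & $f(P,r)\sim P$ and $g(Q,r)\sim Q$ when $r\sim\mathcal R$,\\
{\bf [Error Guarantee]} & $\E_r\, d(f(P,r),g(Q,r))\le C\cdot W_1(P,Q)$.
\end{tabular}
\end{center}
We write $\cs(X)$ for the infimum of the achievable stretches.
\end{definition}

Taking $P=Q$ shows that $f(P,r)=g(P,r)$ almost surely. We therefore speak of a single function $f$, and usually omit $r$.

Two basic strategies are known. On a subset of the line, the \emph{quantile strategy} outputs the $r$-quantile of $P$ for a uniform $r\in[0,1]$, and has stretch $1$. For the discrete metric there is the following descendant of Broder's MinHash \cite{Bro}.

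\begin{theorem}[\cite{KT,Hol}]\label{thm:KT}
Every finite set has a strategy with $\Pr[f(P)\ne f(Q)]\le 2\dTV(P,Q)$.
\end{theorem}

Bavarian et al.\ \cite{BGHKRS} proved that the sharp form of this bound is optimal. They closed by asking whether, for other metrics, the error can be bounded by a function of $W_1$. Angel and Spinka \cite{AS} also asked about general costs.

Kleinberg and Tardos \cite{KT} and Charikar \cite{Cha} treat a general metric by embedding it in a random ultrametric and applying Theorem~\ref{thm:KT} at each node. With \cite{FRT} this gives $\cs(X)=O(\log|X|)$. A strategy embeds $W_1$ in $L_1$ whenever $X$ itself embeds well in $L_1$, so non-embeddability theorems give lower bounds for the cube \cite{KN} and for grids \cite{NS,GORY}. The closest earlier work is the systematic study by Li and Anantharam \cite{LA}. Among other results, they show that the cost $\|x-y\|_2^q$ on $\R^n$ admits finite stretch exactly when $n=1$ or $q<1$. We know of no earlier description of the metrics that admit bounded stretch.

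Random trees would be a natural guess, since $W_1$ on a tree embeds isometrically in $\ell_1$. This guess is wrong. The right objects are random linear orders.

\begin{definition}
For a linear order $\prec$ on $X$, let $\spn_\prec(x,y)$ be the diameter of the closed order interval between $x$ and $y$. The \emph{order distortion} $\ord(X)$ is the least $D$ for which some random order satisfies
\[
\E\,\spn_\prec(x,y)\le D\cdot d(x,y)\qquad\text{for all }x,y\in X.
\]
\end{definition}

Subsets of the line and ultrametrics both have $\ord(X)=1$. The metrics $\spn_\prec$ are Robinson's monotone dissimilarities \cite{Rob}, and the definition is an average-case relative of locality-sensitive orderings \cite{CHJ}.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $K$ such that every finite metric space $X$ with at least two points satisfies
\[
\frac{\cs(X)}{K}\ \le\ \ord(X)\ \le\ K\cdot\cs(X)^3\log(2\cs(X)).
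\]
\end{theorem}

So a family of metric spaces has bounded stretch if and only if it has bounded order distortion. The strategy behind the first inequality only nests the two basic strategies. The theorem thus says that, on every metric space, nesting them is optimal up to a polynomial. We do not know the best exponent.

The obstruction behind the second inequality already appears on trees.

\begin{theorem}\label{thm:tree}
For every $M\ge1$ there is a tree metric $X_M$ on $2^{M+1}$ points with $\cs(X_M)\ge\sqrt M/10$. Moreover, for all $a,b>0$, no strategy for the finitely supported distributions on the infinite binary tree with unit edges has expected error at most $b$ whenever $W_1(P,Q)\le a$.
\end{theorem}

\noindent{\bf Organization of the paper.}
Section~\ref{sec:lower} establishes the comb obstruction and Theorem~\ref{thm:tree}. Section~\ref{sec:order} turns an arbitrary strategy into a random order. Section~\ref{sec:strategy} turns a random order into a strategy, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} lists open questions.

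Throughout, balls $B(x,t)$ are closed, $e_x$ is the point mass at $x$, and $[xy]:=e_x-e_y$. A \emph{chain} is a finite sequence of points. Its \emph{steps} are the consecutive pairs, and its \emph{length} is the sum of their distances. All implied constants are absolute.

\section{Lower bound on correlated sampling}\label{sec:lower}

In this section and the next, $f$ is a strategy for $X$ with stretch $C$. Note that $C\ge1$.

\subsection{Interfaces of a strategy}

For fixed $r$, the strategy divides the simplex into one region for each output. We measure how often a small change of input crosses the interface between two regions. The use of sets of finite perimeter for such a purpose follows Cheeger and Kleiner \cite{CK}. We need the following structure theorem.

\begin{fact}[{\cite[Theorems 3.59, 3.61 and 4.17]{AFP}}]\label{fact:BV}
Let an open subset of $\R^m$ be partitioned into finitely many sets $E_u$ of locally finite perimeter. Then $\mathcal H^{m-1}$-almost every point of the reduced boundary of one set lies on the reduced boundary of exactly one other set, and both sets have density $1/2$ there. Consequently the distributional gradients split as $\nabla\mathbf 1_{E_v}=\sum_{u\ne v}\mu_{uv}$, where $\mu_{uv}=-\mu_{vu}$ and the measures of different unordered pairs are mutually singular.
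\end{fact}

For $Y\subseteq X$ with $|Y|\ge2$, let $H_Y$ be the space of vectors on $Y$ with sum zero. A \emph{probe} on $Y$ is a smooth probability density with compact support in the relative interior of $\Delta_Y$.

\begin{lemma}\label{lem:interface}
Each probe on $Y$ has associated seminorms $N_{uv}=N_{vu}$ and linear functionals $F_{uv}=-F_{vu}$ on $H_Y$, for distinct $u,v\in Y$, with the following properties. For a pseudometric $D$, write $N_D:=\sum_{\{u,v\}\subseteq Y}D(u,v)N_{uv}$.
\begin{enumerate}
\item[(a)] $N_d([xy])\le C\,d(x,y)$ for all $x,y\in Y$.
\item[(b)] $|F_{uv}|\le N_{uv}$, and $\sum_uF_{uv}(h)=h(v)$ for all $h\in H_Y$ and $v\in Y$.
\item[(c)] Let $Y\subsetneq Y'\subseteq X$ and $\alpha>0$. Fix finitely many pairs $(D,h)$, where $D$ is a pseudometric on $Y'$ and $h\in H_Y$. Then some probe on $Y'$ has seminorms with $N'_D(h)\ge N_D(h)-\alpha$ for all these pairs.
\end{enumerate}
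\end{lemma}

\begin{proof}
The map $P\mapsto f(P)$ is continuous in probability. On each face of the simplex we may therefore pass to a modification that is jointly measurable in $(P,r)$. Let $\zeta$ be the probe. For a family $\psi=(\psi_w)_{w\in Y}$ of smooth functions with $\sum_w|\psi_w|\le1$, put
\[
T_\psi(f):=\sum_w\int D(w,f(P))\,\partial_h(\psi_w\zeta)(P)\,dP,\qquad V_D(h):=\sup_\psi T_\psi(f).
\]
The supremum may be taken over countably many $\psi$. Write the derivative as a limit of difference quotients and move the differences onto $f$. This gives
\[
V_D(h)\le\liminf_{n\to\infty}\ n\int\zeta(P)\,D\bigl(f(P-h/n),f(P)\bigr)\,dP .
\]
By Fatou's lemma, $\E V_d([xy])\le C\,d(x,y)$.

Apply this to countably many probes whose positivity sets cover the interior of $\Delta_Y$. Almost surely each function $d(w,f(\cdot))$ has locally bounded variation. Hence the regions $E_w=\{P:f(P)=w\}$ have locally finite perimeter, and Fact~\ref{fact:BV} applies. The measures $\mu_{uv}$ depend measurably on $r$, because $\mu_{uv}$ is the weak limit of $2(\mathbf 1_{E_u}*\kappa_t)\nabla\mathbf 1_{E_v}$ for radial mollifiers $\kappa_t$. Define
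\[
N_{uv}(h):=\E\int\zeta\,d|h\cdot\mu_{uv}|,\qquad F_{uv}(h):=\E\int\zeta\,d(h\cdot\mu_{uv}).
\]
Integrating by parts,
\[
T_\psi(f)=-\sum_{\{u,v\}}\int\zeta\sum_w\psi_w\,\bigl(D(w,v)-D(w,u)\bigr)\,d(h\cdot\mu_{uv}).
\]
The inner sum is at most $D(u,v)$ in absolute value, with equality when $|\psi_u|=1$. Since the measures are mutually singular, $\psi$ can approximate the best choice for all pairs at once. Thus
\begin{equation}\label{eq:variation}
\E V_D(h)=N_D(h),
\end{equation}
which proves (a). For (b), correctness of $f$ gives
\[
\sum_uF_{uv}(h)=-\E\int\mathbf 1_{E_v}\,\partial_h\zeta=-\int P(v)\,\partial_h\zeta(P)\,dP=h(v).
\]

For (c), fix $y_0\in Y$. Let $\omega=\sum_{y\in Y'\setminus Y}\omega_y[yy_0]$, where $(\omega_y)$ has a smooth density supported in $(1,2)^{Y'\setminus Y}$. Let $P\sim\zeta$ be independent of $\omega$. For small $t>0$, the density of $P+t\omega$ is a probe on $Y'$. For each pair $(D,h)$, choose finitely many $\psi$ with $\E\max_\psi T_\psi(f)\ge N_D(h)-\alpha/2$. Use the same functions of $P$ as test functions for the new probe. By \eqref{eq:variation},
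\[
N'_D(h)\ge\E\max_\psi\E_\omega T_\psi\bigl(f(\cdot+t\omega)\bigr).
\]
Since $\Pr[f(P+t\omega)\ne f(P)]\to0$ uniformly in $P$ and $\omega$, the right side tends to $\E\max_\psi T_\psi(f)$ as $t\to0$.
\end{proof}

Part (b) says that $F([xy])$ is a unit flow between $y$ and $x$. Equivalently, for every $\varphi:Y\to\R$,
\begin{equation}\label{eq:flow}
\varphi(x)-\varphi(y)=\sum_{\{u,v\}}F_{uv}([xy])\,(\varphi(v)-\varphi(u)).
\end{equation}
Part (c) says that adding points of very small mass cannot undo costs that have already been incurred. It lets us present points to the strategy one at a time, as an adversary does in the online Steiner tree problem \cite{IW}.

\subsection{Combs}

\begin{lemma}[Comb lemma]\label{lem:comb}
Consider a chain of length $\ell$ with distinct endpoints. Let $s_1,\dots,s_p$ be vertices of the chain, called \emph{feet}. Let $w_1,\dots,w_p\in X$ be points, called \emph{tips}, and let $h_1,\dots,h_p>0$. Suppose that for each $i$:
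\begin{enumerate}
\item[(i)] $w_i$ is at distance at least $h_i$ from both endpoints, all feet and all other tips;
\item[(ii)] $w_i$ is at distance at least $10C\,d(w_i,s_i)$ from both endpoints and from $s_j,w_j$ for all $j<i$.
\end{enumerate}
Then $\sum_ih_i\le3C\ell$.
\end{lemma}

\begin{proof}
Let $Y_i$ consist of the endpoints and the first $i$ feet and tips. Let $\chi_w(u,v)$ be $1$ if exactly one of $u,v$ equals $w$, and $0$ otherwise. On $Y_p$ put $d':=d+\sum_ih_i\chi_{w_i}$. By (i), $d'\le3d$.

Given a probe on $Y_i$, list the endpoints and the first $i$ feet in the order of the chain. Let $\Phi_i$ be the sum of $N_{d'}([ab])$ over consecutive pairs $a,b$ of this list. Lemma~\ref{lem:interface}(a) gives $\Phi_p\le3C\ell$. So it suffices to pass from any probe on $Y_{i-1}$ to a probe on $Y_i$ with $\Phi_i\ge\Phi_{i-1}+h_i-o(1)$. Here $o(1)$ denotes an error that we can make as small as we wish.

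Write $w,s,h$ for $w_i,s_i,h_i$, and suppose that $s$ falls between $a$ and $b$ in the list. Use Lemma~\ref{lem:interface}(c) to add first $w$ and then $s$. Call the three systems of seminorms $N,N',N''$. The terms of $\Phi$ other than that of $a,b$ decrease by at most $o(1)$. We show that
\begin{equation}\label{eq:gain}
N''_{d'}([as])+N''_{d'}([sb])\ge N_{d'}([ab])+h-o(1).
\end{equation}
The metric $d'-h\chi_w$ agrees with $d'$ on $Y_{i-1}$. Applying (c) to it gives
\begin{equation}\label{eq:detour}
N'_{d'}([ab])\ge N_{d'}([ab])+h\,N'_{\chi_w}([ab])-o(1).
\end{equation}
There are two cases.

\emph{Case 1: $N'_{\chi_w}([ab])\ge1$.} Moving mass from $a$ to $b$ already makes a detour through the tip. The left side of \eqref{eq:gain} is at least $N''_{d'}([ab])\ge N'_{d'}([ab])-o(1)$, so \eqref{eq:gain} follows from \eqref{eq:detour}.

\emph{Case 2: $N'_{\chi_w}([ab])<1$.} By (b), both $N'_{\chi_w}([aw])$ and $N'_{\chi_w}([wb])$ are at least $1$. For every pair $u,v$, the quantity
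\[
N'_{uv}([aw])+N'_{uv}([wb])-N'_{uv}([ab])
\]
is nonnegative. Its sum over the pairs containing $w$ is at least $1$. By (ii), those pairs have $d'(u,v)\ge10C\,d(w,s)$. Hence
\[
N'_{d'}([aw])+N'_{d'}([wb])\ge N'_{d'}([ab])+10C\,d(w,s).
\]
Passing to $N''$ loses $o(1)$ on the left. Replacing $w$ by $s$ then loses at most $2N''_{d'}([ws])\le6C\,d(w,s)$. Since $4C\,d(w,s)\ge h$, inequality \eqref{eq:gain} again follows from \eqref{eq:detour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\beta=1/\sqrt M$, and start with the path $0,1,\dots,2^M$. For each dyadic interval of length $2t\ge2$, attach a leaf to its midpoint by an edge of length $\beta t$. This is $X_M$.

Suppose that a strategy has stretch $C\le\sqrt M/10$. Take the path as the chain and the leaves as tips, ordered by decreasing $t$, with $h=\beta t$. A tip is at distance at least $t\ge10C\beta t$ from the endpoints and from the earlier tips and feet. So Lemma~\ref{lem:comb} gives $M\beta2^{M-1}\le3C\,2^M$. This means $C\ge\sqrt M/6$, a contradiction.

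Now suppose that a strategy $(f,g)$ on the binary tree has error at most $b$ whenever $W_1\le a$. Subdividing the segment from $P$ to $Q$ gives
\[
\E\,d(f(P),f(Q))\le2b\,(W_1(P,Q)/a+1).
\]
If $M$ is a square, the tree contains isometric copies of $X_M$ dilated by arbitrarily large factors $\lambda$. After rescaling, we have strategies on $X_M$ with error at most $(2b/a)W_1+2b/\lambda$. Along a subsequence $\lambda\to\infty$, the joint laws of the outputs on a countable dense set of inputs converge. The limit has stretch $2b/a$, and it extends to all inputs by continuity in probability. For large $M$ this contradicts the first part.
\end{proof}

\section{From correlated sampling strategies to random orders}\label{sec:order}

We now prove that $\ord(X)=O(C^3\log2C)$. Cutting $X$ into pieces of diameter $2^k$ for every $k$ is too expensive, since a pair would pay once at each scale. Two savings are available. Where $X$ looks like a line, no cut is needed, because the order can follow the line. Elsewhere, the comb lemma allows us to discount distances so that the payments over all scales have a bounded sum.

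\subsection{Flat balls along a chain}

A map $\varphi:Y\to\R$ is an \emph{$\alpha$-chart} if $\bigl||\varphi(u)-\varphi(v)|-d(u,v)\bigr|\le\alpha$ for all $u,v\in Y$. Fix $\rho=200$ and $\varepsilon=10^{-6}$.

\begin{definition}
For $\lambda\in\{1,2,3,4\}$, a point $x$ is \emph{$\lambda$-flat at level $j$} if $B(x,\lambda\rho2^j)$ has an $\varepsilon2^j$-chart.
\end{definition}

If $x$ is not $\lambda$-flat at level $j$, then no point within distance $\rho2^j$ of $x$ is $(\lambda+1)$-flat at that level. The next lemma is a packing estimate in the spirit of Jones \cite{Jon} and David and Semmes \cite{DS}. It concerns the flatness of all of $X$ near a chain, and not just that of the chain.

\begin{lemma}\label{lem:packing}
There is an integer $A=O(C^2\log2C)$, with $A\ge7$, for which the following holds. Let $R=2^k$, and let $y_0,\dots,y_m$ be a chain of length at most $5R$ with $d(y_0,y_m)\ge R$. For $\tau\in(0,R]$, let $y(\tau)$ be the first vertex at distance at least $\tau$ from $y_0$. Let $g(\tau)$ be the length of the step arriving at it. Let $n(\tau)$ count the levels $j\le k$ with $2^j\ge g(\tau)$ at which $y(\tau)$ is not $4$-flat. Then $\{\tau:n(\tau)\ge A\}$ has measure at most $R/2$.
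\end{lemma}

\begin{proof}
Put $t(x)=d(y_0,x)$, so that $\tau\le t(y(\tau))\le\tau+g(\tau)$. Let $\ell(\tau)$ be the length of the chain up to $y(\tau)$. Extend $y$ and $\ell$ to $\R$ by $y_0$ and $0$ for $\tau\le0$, and by $y(R)$ and $\ell(R)$ for $\tau\ge R$. Let
\[
G:=\{\tau\in(0,R):|\ell(\tau')-\ell(\tau)|\le100|\tau'-\tau|\text{ for all }\tau'\in\R\}.
\]
By the weak-type maximal inequality, $G$ misses at most $R/4$ of $(0,R)$. For $\tau\in G$ and all $\tau'$ we have $d(y(\tau),y(\tau'))\le100|\tau-\tau'|$. By Markov's inequality, it suffices to prove
\begin{equation}\label{eq:packing}
\int_Gn(\tau)\,d\tau=O(C^2\log2C)\,R.
\end{equation}
Put $\varepsilon'=\varepsilon/10$. We consider two possible causes of non-flatness.

\emph{Bending.} Let $w_j=(4\rho+2)2^j$. Fix a constant power of two $q$ with $200w_j/q\le\varepsilon'2^j$. Divide $[\tau-w_j,\tau+w_j]$ into $q$ equal parts by a grid $\tau_0<\dots<\tau_q$, and set
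\[
E_j(\tau):=\sum_{i<q}d(y(\tau_i),y(\tau_{i+1}))-d(y(\tau_0),y(\tau_q))\ \ge0 .
\]
The function $V(w):=w^{-1}\int_\R d(y(\tau),y(\tau+w))\,d\tau$ takes values in $[0,5R]$, and
\[
\int_\R E_j=2w_j\bigl(V(2w_j/q)-V(2w_j)\bigr).
\]
The differences telescope over $j$. Hence the sets $B_j:=\{\tau:E_j(\tau)>\varepsilon'2^j\}$ satisfy $\sum_{j\le k}|B_j|=O(R)$.

\emph{Tips.} Let $T_j$ be the set of $\tau\in G$ with $g(\tau)\le2^j$ such that $B(y(\tau),4\rho2^j)$ contains a point at distance more than $\varepsilon'2^j$ from $y(G)$. Put $D_j=40\rho C\,2^j$. Choose an integer $b=O(\log2C)$ with $\varepsilon'2^{j+b}\ge2D_j$, and consider the levels $j\le k$ in one residue class modulo $b$.

Restrict the chain to the part between its first and last vertices in $y(G)$, and call these two vertices the endpoints. Go through the levels in decreasing order. At level $j$, choose feet from $y(T_j)$ greedily, each at distance at least $2D_j$ from the endpoints and from all feet chosen before it. Give each foot a tip as in the definition of $T_j$, and set $h=\varepsilon'2^j/2$.

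A tip of level $j$ is within $4\rho2^j=D_j/(10C)$ of its foot. It is at distance at least $D_j$ from the endpoints, from the earlier feet and from the other tips of level $j$. Two tips of levels $j>j'$ are at distance at least
\[
\varepsilon'2^j-4\rho2^{j'}\ge\varepsilon'2^j/2\ge D_{j'}.
\]
So Lemma~\ref{lem:comb} applies if any foot was chosen. With $p_j$ feet at level $j$, we get $\sum_jp_j2^j=O(CR)$.

By greediness, for every $\tau\in T_j$ the point $y(\tau)$ is within $2D_j$ of an endpoint or of a foot of level at least $j$. Since $\tau$ is within $2^j$ of $t(y(\tau))$, this gives $|T_j|\le5D_j(2+\sum_{j'\ge j}p_{j'})$. The sum of these bounds over the residue class is $O(C^2R)$. Summing over the $b$ classes gives $\sum_{j\le k}|T_j|=O(C^2\log2C)R$.

\emph{There is no other cause.} Let $\tau\in G\setminus(B_j\cup T_j)$ with $g(\tau)\le2^j$, and let $x\in B(y(\tau),4\rho2^j)$. Then $x$ is within $\varepsilon'2^j$ of $y(\tau')$ for some $\tau'\in G$, and $t(y(\tau'))\in[\tau_0,\tau_q]$. In particular $\tau'\le\tau_q$. If $\tau'<\tau_0$, then $y(\tau')=y(\tau_0)$. Otherwise $y(\tau')$ is within $200w_j/q$ of some $y(\tau_i)$. In both cases $x$ is within $2\varepsilon'2^j$ of some $y(\tau_i)$.

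The $1$-Lipschitz function $d(y(\tau_0),\cdot)$ is an $E_j(\tau)$-chart on the points $y(\tau_i)$. It is therefore a $9\varepsilon'2^j$-chart on the whole ball, and $y(\tau)$ is $4$-flat at level $j$. This proves \eqref{eq:packing}.
\end{proof}

We now discount a step according to the number of non-flat levels above it. For $u\ne v$, define
\begin{align*}
n_k(u,v)&:=\#\{j\le k:\ 2^j\ge d(u,v)\text{ and }u\text{ is not $2$-flat at level }j\},\\
b_k(u,v)&:=2^{-n_k(u,v)/A}\,d(u,v).
\end{align*}
The \emph{$b_k$-weight} of a chain is the sum of $b_k$ over its steps. Individual steps may be discounted heavily, but no chain becomes a shortcut.

\begin{lemma}\label{lem:noshortcut}
Every chain whose endpoints are at distance at least $2^k$ has $b_k$-weight at least $2^k/20$.
\end{lemma}

\begin{proof}
We use induction on $k$, and assume that consecutive vertices are distinct. If $2^k$ is at most the least distance in $X$, then $n_k\le1$ and the claim is clear.

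Let $R=2^k$. For a vertex $u$, let $j(u)$ be the largest $j$ such that $u$ fails to be $3$-flat at $A$ of the levels $j+1,\dots,k$. If there is no such $j$, put $j(u)=-\infty$. Split the chain into consecutive pieces. A piece that starts at $u$ ends at the first later vertex at distance at least $2^{j(u)}$ from $u$. The \emph{chord} of a piece is the distance between its endpoints. The last piece may be incomplete. In that case its chord is at most $2^{k-A}\le R/100$.

Consider a complete piece starting at $u$, and put $j=j(u)$. Each of its steps starts within $2^j$ of $u$. So $n_k\le n_j+A$ on all of its steps, where $n_{-\infty}=0$.
\begin{itemize}
\item Call the piece \emph{long} if its last step has length at least $2^j$. That step has $n_k\le A+1$ and length at least half the chord. So the $b_k$-weight of the piece is at least $1/8$ of its chord.
\item Otherwise call it \emph{short}. Its chord is less than $2^{j+1}$. By induction its $b_j$-weight is at least $2^j/20$. So its $b_k$-weight is at least $1/80$ of its chord.
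\end{itemize}
If the chords sum to more than $5R$, the total weight is at least $4.99R/80>R/20$.

Otherwise, apply Lemma~\ref{lem:packing} to the chain formed by the endpoints of the pieces. Suppose that $\tau$ is reached by a short piece starting at $u$. Then $g(\tau)<2^{j(u)+1}$, and $y(\tau)$ fails to be $4$-flat at $A$ levels above $j(u)$. So $n(\tau)\ge A$, and such $\tau$ have measure at most $R/2$. Each piece reaches a set of $\tau$ of measure at most its chord. Hence the long pieces have total chord at least $0.49R$, and total weight at least $0.49R/8>R/20$.
\end{proof}

\subsection{Cutting away the non-flat points}

For $u\ne v$, define
\[
\vec a_k(u,v):=\begin{cases}
2^k&\text{if }2^k<d(u,v),\\
b_k(u,v)&\text{if }2^k\ge d(u,v)\text{ and $u$ is not $2$-flat at level }k,\\
0&\text{otherwise,}
\end{cases}
\]
and put $a_k(u,v):=\vec a_k(u,v)+\vec a_k(v,u)$. Each use of the middle case increases $n_k$ by one. Summing geometric series gives $\sum_ka_k\le O(A)\,d$.

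Take the flows $F$ of any probe on $X$. For a symmetric nonnegative function $a$ on pairs, put
\[
(Ta)(x,y):=\sum_{\{u,v\}}|F_{uv}([xy])|\,a(u,v).
\]
Then $Ta$ is a pseudometric, and $Td\le Cd$ by Lemma~\ref{lem:interface}. Following the iteration device of Rubio de Francia \cite{RdF}, let
\[
a_k^*:=\sum_{i\ge0}(2C)^{-i}T^ia_k ,
\]
and let $d_k$ be the shortest-path pseudometric of the weights $a_k^*$. We have $a_k^*\ge a_k$ and $Td_k\le Ta_k^*\le2Ca_k^*$. Since $Td_k$ satisfies the triangle inequality, it follows that
\begin{equation}\label{eq:dk}
Td_k\le2C\,d_k,\qquad\text{and also}\qquad\sum_kd_k\le\sum_ka_k^*\le O(A)\,d .
\end{equation}

Let $S_k$ be the set of points within distance $2^k$ of a point that is not $1$-flat at level $k$. We claim that
\begin{equation}\label{eq:escape}
z\in S_k\ \text{ and }\ d(z,x)\ge2^k\quad\Longrightarrow\quad d_k(z,x)\ge2^k/20 .
\end{equation}
Indeed, stop any chain from $z$ to $x$ when it first reaches distance $2^k$ from $z$. Each remaining step starts at a point that is not $2$-flat at level $k$. So it has $a_k\ge\min(2^k,b_k)$, and Lemma~\ref{lem:noshortcut} applies.

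The first inequality in \eqref{eq:dk} lets us partition with respect to $d_k$. We do this by applying Theorem~\ref{thm:KT} to a partition of unity, which is a standard way to obtain random partitions.

\begin{lemma}\label{lem:partition}
Let $D$ be a pseudometric on $X$ with $TD\le2CD$, and let $r>0$. There is a random partition of $X$ into parts of $D$-diameter at most $r$ that separates each pair $x,y$ with probability $O(C)D(x,y)/r$.
\end{lemma}

\begin{proof}
It suffices to split a set $U$ of $D$-diameter at most $2r$ with this guarantee. We can then refine successively from large scales, and the separation probabilities form a geometric series.

Fix $c\in U$. For $x\in U$, define a measure on $X$ by
\[
\nu_x(u):=\Bigl(1-\frac{2D(x,u)}r\Bigr)_+\Bigl(r\,\mathbf 1_{u=c}+\sum_v|F_{uv}([xc])|\,D(u,v)\Bigr).
\]
The sum of the second factor over $u$ is $r+2\,TD(x,c)\le9Cr$. Therefore
\[
\|\nu_x-\nu_y\|_1\le2\,TD(x,y)+18C\,D(x,y)\le22C\,D(x,y).
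\]
Also $\|\nu_x\|_1\ge r/8$. If $D(x,c)\le r/4$, this follows from the term $u=c$. Otherwise apply \eqref{eq:flow} to $\varphi=\min(D(x,\cdot),r/4)$. Only pairs with an endpoint within $r/4$ of $x$ contribute, and at such an endpoint the first factor is at least $1/2$.

Apply Theorem~\ref{thm:KT} to the normalized measures, and group together the points with equal outputs. Each output is within $r/2$ of every point that chose it.
\end{proof}

For each level $k$, put $r_k=2^k/50$. Let $\mathcal Q_k$ be the partition given by Lemma~\ref{lem:partition} for $d_k$ and $r_k$. Choose $\theta_k$ uniformly in $[0,r_k]$, and let
\[
Z_k:=\{x:d_k(x,S_k)\le\theta_k\}.
\]
If $S_k$ is empty, so is $Z_k$.

We define nested partitions of $X$ into \emph{cells}, each of which is a \emph{knot} or a \emph{strand}. At a top level with $2^k\ge\diam X$, the whole space is a knot. A cell $U$ of level $k+1$ has the following children at level $k$.
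\begin{itemize}
\item The knots are the nonempty sets $U\cap Z_k\cap Q$ with $Q\in\mathcal Q_k$.
\item The strands are the connected components of $U\setminus Z_k$, where two points are adjacent if their distance is at most $2^k$.
\end{itemize}
By \eqref{eq:escape}, a knot of level $k$ below the top lies within distance $2^k$ of a single point of $S_k$. So knots of level $k$ have diameter at most $2^{k+1}$. Likewise, every point of $Z_k$ is within $2^{k+1}$ of a point that is not $1$-flat at level $k$. Every point of a strand of level $k$ is $1$-flat at that level. At low enough levels all cells are singletons, and we stop there.

Let $k(x,y)$ be the least level $k$ such that $2^k\ge d(x,y)$ and $x,y$ share a cell of level $k$. A pair with $d(x,y)\le2^k$ can be split at level $k$ only by $\mathcal Q_k$ or by $Z_k$. This has probability $O(C)d_k(x,y)/2^k$. By \eqref{eq:dk}, for $x\ne y$,
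\begin{equation}\label{eq:cells}
\E\,2^{k(x,y)}\le2d(x,y)+O(C)\sum_kd_k(x,y)=O(C^3\log2C)\,d(x,y).
\end{equation}

\subsection{Ordering the cells}

The rest of the argument is deterministic. We first record that charts are essentially unique.

\begin{fact}\label{fact:charts}
If $\varphi$ is an $\alpha$-chart and $\varphi'$ is an $\alpha'$-chart on the same set, then one of $\varphi-\varphi'$ and $\varphi+\varphi'$ has oscillation at most $10(\alpha+\alpha')$.
\end{fact}

\begin{proof}
Let $a,b$ be a diametral pair. Reflect $\varphi$ so that $\varphi(a)\le\varphi(b)$. For every $u$ we have $\varphi(u)\ge\varphi(b)-d(a,b)-\alpha\ge\varphi(a)-2\alpha$. Hence $|\varphi(u)-\varphi(a)-d(a,u)|\le5\alpha$. The same argument applies to $\varphi'$.
\end{proof}

Put $\eta=10^{-3}$. A \emph{coordinate} on a strand of level $k$ is a real function $\tau$ on it such that
\[
\bigl||\tau(x)-\tau(y)|-d(x,y)\bigr|\le\eta2^k\quad\text{whenever}\quad\min\{d(x,y),|\tau(x)-\tau(y)|\}\le100\cdot2^k .
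\]
In the next two lemmas, $V$ is a cell of level $k$, its parent is $U$, and $R=2^k$. If $U$ and $V$ are strands and $\tau_U$ is a coordinate on $U$, then consecutive values of $\tau_U$ on $V$ differ by at most $1.1R$, because $V$ is connected.

\begin{lemma}\label{lem:coord}
The strands can be given coordinates so that, whenever $V$ and $U$ are both strands and $x,y\in V$,
\[
\tau_U(x)-\tau_U(y)>16R\quad\Longrightarrow\quad\tau_V(x)-\tau_V(y)>15R .
\]
\end{lemma}

\begin{proof}
We proceed from the top level down. If $U$ is a knot, then $\diam V\le4R$, and the chart at any point of $V$ is a coordinate.

Suppose that $U$ is a strand, and let $[a,b]$ be the convex hull of $\tau_U(V)$. If $b-a\le150R$, use $[a,b]$ as a single window. Otherwise cover $[a,b]$ by windows of length $150R$ inside it. Their left ends are $a,a+20R,a+40R,\dots$, except that the last window ends at $b$. Any two values within $130R$ of each other share a window. Each value lies in at most ten windows, and these are consecutive.

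Let $V_i$ be the set of points of $V$ whose value lies in the $i$-th window. On $V_i$, the function $\tau_U$ is a $2\eta R$-chart. So $\diam V_i\le151R$, and flatness gives an $\varepsilon R$-chart $\varphi_i$ on $V_i$. By Fact~\ref{fact:charts}, we may reflect $\varphi_i$ so that $\varphi_i-\tau_U$ has oscillation at most $R/10$.

The values of $\tau_U$ on $V_i\cap V_{i+1}$ spread over more than $100R$. So when Fact~\ref{fact:charts} is applied to $\varphi_i$ and $\varphi_{i+1}$ there, it is their difference that has small oscillation. Translate the charts successively so that $|\varphi_i-\varphi_{i+1}|\le20\varepsilon R$ on each overlap. Define $\tau_V(x):=\varphi_i(x)$ for the least $i$ with $x\in V_i$. Then $|\tau_V-\varphi_i|\le200\varepsilon R$ on all of $V_i$.

Let $x,y\in V$, and put $\Delta_U=\tau_U(x)-\tau_U(y)$ and $\Delta_V=\tau_V(x)-\tau_V(y)$. By symmetry assume $\Delta_U\ge0$.

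If $\Delta_U\le130R$, then $x$ and $y$ lie in a common $V_i$. Hence $\bigl||\Delta_V|-d(x,y)\bigr|\le401\varepsilon R\le\eta R$ and $|\Delta_V-\Delta_U|\le R/5$.

If $\Delta_U>130R$, then $d(x,y)>100R$, since $\tau_U$ is a coordinate. Insert points of $V$ so that the successive increments of $\tau_U$ lie in $[50R,130R]$. The previous case then gives $\Delta_V\ge0.99\Delta_U>100R$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Suppose that $U$ is a strand, and let $[a,b]$ be the convex hull of $\tau_U(V)$. Then no $y\in U\setminus V$ has $\tau_U(y)\in[a+5R,b-5R]$.
\end{lemma}

\begin{proof}
If $V$ is a knot, then $b-a\le3R$ and there is nothing to prove. So let $V$ be a strand, and suppose that such a $y$ exists. Some point of $V$ has a value within $0.6R$ of $\tau_U(y)$, and is therefore within distance $R$ of $y$. Since $y\notin V$, we must have $y\in Z_k$. So there is a point $z$ with $d(y,z)\le2R$ that is not $1$-flat at level $k$.

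As a point of $U$, the point $y$ is $1$-flat at level $k+1$. Take a $2\varepsilon R$-chart $\varphi$ on $B(y,10R)$. By Fact~\ref{fact:charts}, we may arrange that $|\varphi-\tau_U|\le R/10$ on $U\cap B(y,10R)$. Then $\varphi(z)$ is within $3R$ of $\tau_U(y)$, so some $v\in V$ has $|\tau_U(v)-\varphi(z)|\le0.6R$. This $v$ lies in $B(y,10R)$, and hence $d(v,z)\le R$. Thus $v\in S_k\subseteq Z_k$, which is impossible for a point of a strand.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:main}]
Define $\prec$ by making every cell an interval. List the children of a knot in any order. List the children $V$ of a strand $U$ by increasing midpoint of the convex hull of $\tau_U(V)$.

Let $U$ be a strand of level $k+1$, and put $R=2^k$. Suppose that the child $V$ precedes the child $V'$, and let their hulls be $[a,b]$ and $[a',b']$. We claim that $b\le a'+30R$. If not, Lemma~\ref{lem:disjoint} applied to $V$ and to $V'$ gives $a'<a+5R$ and $b'<b+5R$. Together with $a+b\le a'+b'$, these give $a<a'+5R$ and $b'>b-5R$. So $b'-a'>25R$, and $V'$ is a strand. It then has a value within $R$ of $a'+15R$. That value lies in $[a+5R,b-5R]$, contradicting Lemma~\ref{lem:disjoint}.

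It follows by induction from the bottom level that, in every strand $V$ of level $k$,
\begin{equation}\label{eq:monotone}
x\prec y\quad\Longrightarrow\quad\tau_V(x)\le\tau_V(y)+15\cdot2^k .
\end{equation}
Indeed, for the strand $U$ above, the allowed error is $30R$. The claim handles pairs in different children. A pair in a child knot has error at most $3R$. A pair in a child strand has error at most $16R$, by the induction hypothesis and Lemma~\ref{lem:coord}.

Now let $x\prec y$ and $k=k(x,y)$. If their common cell of level $k$ is a knot, then $\spn_\prec(x,y)\le2^{k+1}$. If it is a strand $V$, then \eqref{eq:monotone} shows that every $z$ between $x$ and $y$ has $|\tau_V(z)-\tau_V(x)|\le(16+\eta)2^k$. So $d(x,z)\le17\cdot2^k$. In both cases $\spn_\pr(x,y)\le34\cdot2^{k(x,y)}$, and \eqref{eq:cells} completes the proof.
\end{proof}

\section{Correlated sampling strategies from orders}\label{sec:strategy}

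The quantile strategy along a given order is not good enough. For the discrete metric on $n$ points, its stretch can be $n-1$. We combine it with Theorem~\ref{thm:KT}, using a metric version of the PQ-trees of Booth and Lueker \cite{BL}.

\begin{definition}
A one-point space is a \emph{PQ-metric}. A finite metric space $(Y,D)$ is also a PQ-metric if it has a partition into at least two parts $Y_i$ with the following properties.
\begin{itemize}
\item The distance between a point of $Y_i$ and a point of $Y_j$ is a number $\bar D(i,j)$ that depends only on $i\ne j$.
\item The metric $\bar D$ is either uniform or isometric to a subset of the line.
\item Each $Y_i$ is a PQ-metric, and $\diam Y_i\le\bar D(i,j)/4$ for all $j\ne i$.
\end{itemize}
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
{\bf Input:} $P\in\Delta_Y$, where $Y$ is a PQ-metric with parts $Y_i$.\\[1mm]
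{\bf Shared randomness:} an independent seed for each node of the recursion.\\[1mm]
{\bf Strategy:} Sample an index $i$ from $\bar P:=(P(Y_i))_i$. Use Theorem~\ref{thm:KT} if $\bar D$ is uniform, and the quantile strategy otherwise. Then recurse on $P_i:=P(\cdot\mid Y_i)$.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:PQ}
This strategy has stretch at most $4$.
\end{lemma}

\begin{proof}
Correctness is clear. Write $\mathrm{err}(P,Q)$ for the expected distance between the outputs. Then
\[
\mathrm{err}(P,Q)\le2W_1(\bar P,\bar Q)+\sum_i\min\{P(Y_i),Q(Y_i)\}\,\mathrm{err}(P_i,Q_i).
\]
We also have $\min\{P(Y_i),Q(Y_i)\}\,\|P_i-Q_i\|_1\le2\|(P-Q)|_{Y_i}\|_1$. Since $\diam Y_i\le\diam Y/4$, induction gives the crude bound
\[
\mathrm{err}(P,Q)\le2\diam(Y)\,\|P-Q\|_1 .
\]
Now let $Q=P+t[yx]$ with $t>0$. We claim that $\mathrm{err}(P,Q)\le4tD(x,y)$. If $x$ and $y$ lie in the same part, this follows by induction. If they lie in different parts $Y_i$ and $Y_j$, the crude bound inside those parts gives
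\[
\mathrm{err}(P,Q)\le2tD(x,y)+4t\diam Y_i+4t\diam Y_j\le4tD(x,y).
\]
An optimal transport plan is a finite sequence of such moves, so the triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:embed}
For every linear order $\prec$ on $X$, there is a random PQ-metric $D\ge d$ on $X$ with $\E D(x,y)=O(\spn_\prec(x,y))$ for all $x,y$.
\end{lemma}

\begin{proof}
A \emph{link} is a pair of consecutive points of the order. Let $s_k=200^k$ for $k_0\le k\le k_1$, where $s_{k_0}$ is less than every distance in $X$ and $s_{k_1}\ge\diam X$.

\emph{Weights.} We define deterministic weights $m_k$ on the links, starting from $m_{k_0}=d$. Write $m_k[x,y]$ for the total weight of the links between $x$ and $y$. For $k>k_0$, split $X$ greedily from the left into maximal intervals of diameter at most $s_k$, called \emph{blocks}. A block is \emph{heavy} if its internal links have total $m_{k-1}$-weight more than $140s_k$. To obtain $m_k$, scale the weights in each heavy block so that their total is $70s_k$, and leave all other weights unchanged. An interval of diameter at most $s_k$ meets at most two blocks. Hence
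\begin{equation}\label{eq:weights}
\spn_\prec(x,y)\le s_k\quad\Longrightarrow\quad m_k[x,y]\le281s_k .
\end{equation}

\emph{Marks.} In each heavy block of level $k$, lay the links end to end with lengths $m_{k-1}$. Mark the links that are hit by a uniformly shifted grid of spacing $s_k$. A link $e$ of a heavy block is marked with probability at most
\[
m_{k-1}(e)/s_k\le2\bigl(m_{k-1}(e)-m_k(e)\bigr)/s_k .
\]
A run of links in a heavy block with no mark of level $k$ has $m_{k-1}$-weight at most $s_k$. A \emph{$k$-segment} is a maximal interval containing no link marked at a level above $k$.

\emph{Rows.} We give each $k$-segment the structure of a \emph{row}. A row is a sequence of consecutive intervals, called \emph{items}, with positive \emph{gaps} between them. Each item carries a PQ-metric $D\ge d$. The distance between points of different items is the sum of the gaps between them. We maintain three properties.
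\begin{enumerate}
\item[(i)] Each item has $d$-diameter at most $s_k$ and $D$-diameter at most $8s_k$.
\item[(ii)] Each gap is at least four times the $D$-diameter of either adjacent item. It is also at least the $d$-diameter of the union of these two items.
\item[(iii)] The gaps between $x$ and $y$ sum to at most $m_k[x,y]+200s_k$.
\end{enumerate}
By (ii), a row is a PQ-metric that dominates $d$. At level $k_0$ the items are single points, and the gaps are the distances $d$.

A $k$-segment consists of $(k-1)$-segments separated by links marked at level $k$. For each heavy block, take those $(k-1)$-segments that lie between two such links of the block, if there are any. Merge them into one new item, keeping their metrics and putting them at mutual distance $8s_k$. By (i) and (iii) at level $k-1$, each of them has $D$-diameter at most $2s_k$. So the new item is a PQ-metric. It dominates $d$ because it lies in a block. Concatenate the new items and the rows of the unmerged $(k-1)$-segments, giving each new gap the length $32s_k$. Properties (i) and (ii) are preserved.

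To check (iii), let $p$ be the number of heavy blocks with a link between $x$ and $y$. Between $x$ and $y$ there are at most $2p$ new gaps and at most $p+1$ stretches of old rows. A stretch contributes at most its $m_{k-1}$-weight plus $200s_{k-1}=s_k$. Each heavy block meets at most two stretches, and adds at most $s_k$ to the weight of each. So the gaps sum to at most the $m_k$-weight of the links between $x$ and $y$ outside heavy blocks, plus $(67p+1)s_k$. All but at most two of the $p$ blocks lie entirely between $x$ and $y$, and each of those contributes $70s_k$ to $m_k[x,y]$. This proves (iii).

\emph{Distortion.} Let $D$ be the metric of the row on $X$ at level $k_1$. Distances inside a segment are never changed after it is built. For $x\ne y$, let $j$ be the least level with $s_j\ge\spn_\prec(x,y)$. Let $k$ be the least level $k\ge j$ at which $x$ and $y$ share a $k$-segment. By (i), (iii) and \eqref{eq:weights}, we have $D(x,y)\le481s_k$. Finally,
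\[
\E s_k\le s_j+\sum_{i>j}2\bigl(m_{i-1}[x,y]-m_i[x,y]\bigr)\le563s_j=O(\spn_\prec(x,y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:main}]
Alice and Bob use their shared randomness to draw an optimal random order, and then the metric $D$ of Lemma~\ref{lem:embed}. They run the strategy of Lemma~\ref{lem:PQ} for $D$. Let $\pi$ be an optimal coupling of $P$ and $Q$ for $d$. Since $D\ge d$, the expected distance between the outputs is at most
\[
4\sum_{x,y}\pi(x,y)\,\E D(x,y)=O(\ord(X))\,W_1(P,Q).\qedhere
\]
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\subsection{The exponent}
Our bound loses $C^2\log2C$ in Lemma~\ref{lem:packing} and a further factor $C$ in Lemma~\ref{lem:partition}. We have no example showing that any polynomial loss is necessary. The strategy of Section~\ref{sec:strategy} decides where to use quantiles and where to use Theorem~\ref{thm:KT} before it sees the input. Can a strategy gain an unbounded factor by letting these decisions depend on $P$?

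\subsection{Trees and metric labeling}
By Theorem~\ref{thm:tree} and \cite{KT,FRT}, the worst stretch of an $n$-point tree lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$. The right order of growth is open.

A strategy is the same thing as a rounding rule for the earthmover relaxation of metric labeling that preserves all marginals. Theorem~\ref{thm:main} therefore describes the best such rule for every label metric. An approximation algorithm is also allowed to inflate marginals by a bounded factor. Lemma~\ref{lem:interface}(b) uses exact marginals, and we do not know whether the characterization survives this relaxation.

\subsection{Infinite spaces and nonlinear error bounds}
The constants in Theorem~\ref{thm:main} do not depend on $|X|$. So the finite subsets of an infinite metric space have uniformly bounded stretch exactly when they have uniformly bounded order distortion. Theorem~\ref{thm:tree} rules out every error function on one unbounded space. On a bounded space, one may still hope for error $\omega(W_1)$ with $\omega(t)\to0$ more slowly than $t$. We do not know whether random orders also determine the best such $\omega$.

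\end{document}
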